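\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Minimizers of the Hartree-Fock model with temperature:\\
a proof without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dolbeault, Felmer and
Lewin on the minimization of the Hartree-Fock free energy of an atom. States
are never truncated or translated. Missing charge is supplied by a convex
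combination with a dilute state, and the entropy is handled by Jensen's
inequality alone. The summability and smoothness conditions on the entropy in
the original statement are not needed.
\end{abstract}

\section{Introduction}

The \emph{Hartree-Fock model with temperature} describes the electrons of an
atom by a density operator $0\le\gamma\le1$. Its equilibria are the minimizers
of the \emph{free energy} $\cE^{\rm HF}(\gamma)+T\tr\beta(\gamma)$, where
$\beta$ is convex. For $T=0$, the existence theory is due to Lieb and
Simon~\cite{LS} and to Lions~\cite{Lions87}. For $T>0$, the Fermi-Dirac entropy
\cite{BLS,Lions88} calls for some confinement; a recent treatment of confined
Kohn-Sham models can be found in~\cite{Man}.

Dolbeault, Felmer and Lewin~\cite{DFL} found entropies for which one can work
in the whole space. Their main theorem gives a criterion for the compactness of
minimizing sequences, the self-consistent equation, the bound $2Z+1$ on the
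charge, and a minimizer when the charge is left free. To compare different
charges, they solve the problem without nucleus, approximate states by
finite-rank operators with compactly supported orbitals, and translate one
state away from another. To get compactness, they split a minimizing sequence
with the IMS formula, estimate the cross terms of the exchange energy, and
split the entropy with the Brown-Kosaki inequality~\cite{BK}. To get the
equation, they differentiate the entropy and appeal to the linear theory
of~\cite{DFLP}. This scheme was later adapted to attractive
interactions~\cite{ADS}. We know of no other proof of their theorem.

None of these operations is needed. We minimize over $\tr\gamma\le q$, where
the direct method applies, and we return to $\tr\gamma=q$ with one explicit
trial state,
\[
\Big(1-\frac1n\Big)\,\gamma+\frac{a_n}{n^2}\,P_n\;,
\]
where $P_n$ is a spread-out projection of rank $n^2$ and $a_n$ adjusts the
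trace. Because this is a convex combination, the constraint $0\le\gamma\le1$
holds automatically and the entropy is bounded by convexity, however much the
two terms overlap. The compactness criterion then just says that every
minimizer of the relaxed problem has trace $q$. As for the entropy, a single
inequality gives its convexity and its semi-continuity and, through the case of
equality, the self-consistent equation.

The tools are classical. Relaxing the constraint is the method of~\cite{LS},
used for density operators in \cite{Sol,DSS} among others. Semi-continuity of a
repulsion through Fatou's lemma for two-particle operators is standard, see for
instance~\cite{LLS}. Lemma~\ref{lem:Peierls} is Peierls'
inequality~\cite{Peierls}, and the passage from weak to trace-norm convergence
goes back to Dell'Antonio~\cite{DA}. Semi-continuity of the free energy, the
fact that a dilute state alone in space has almost zero free energy, and the
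reduction to a convex problem all appear in~\cite{DFL}. The bound $2Z+1$ comes
from Lieb's argument~\cite{Lieb}, which is sketched in~\cite{DFL} and is
carried out here with a bounded weight. What we add is the trial state above
and the resulting shorter route to the theorem, under weaker assumptions.

Section~\ref{sec:results} contains the definitions, two lemmas on the entropy
and the linear problem, and the statement of the theorem. The theorem is proved
in Section~\ref{sec:proof}.

\section{Results}\label{sec:results}

\subsection{Definition of the free energy}

Fix $Z\ge0$, $T>0$ and a function $\beta:[0,1]\to\R$ such that
\begin{description}
\item[(A)] $\beta$ is continuous and strictly convex, and
$\beta(0)=\beta'(0)=0$.
\end{description}
Then $\beta$ is increasing and $0<\beta(\nu)\le\beta(1)\,\nu$ on $(0,1]$. Let
$g(\lambda)$ be the unique minimizer of $\nu\mapsto\lambda\nu+\beta(\nu)$ on
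$[0,1]$. It vanishes for $\lambda\ge0$.

Let $\gS_1$ be the trace class on $L^2(\R^3)$, with norm $\|\cdot\|_1$, and let
$L=(1-\Delta)^{1/2}$. The energy space $\gH$ consists of the operators
$\gamma=L^{-1}BL^{-1}$ with $B=B^*\in\gS_1$, and
$\|\gamma\|_\gH=\|L\gamma L\|_1$. The sets of \emph{states} are
\[
\cK=\{\gamma\in\gH:0\le\gamma\le1\},\quad
\cK_q=\{\gamma\in\cK:\tr\gamma=q\},\quad
\cK_{\le q}=\{\gamma\in\cK:\tr\gamma\le q\}.
\]
A state can be written $\gamma=\sum_j\nu_j\proj{u_j}$ with $0<\nu_j\le1$ and
with $u_j\in H^1(\R^3)$ orthonormal in $L^2$. Its kernel is
$\gamma(x,y)=\sum_j\nu_ju_j(x)\overline{u_j(y)}$, its density is
$\rho_\gamma=\sum_j\nu_j|u_j|^2$, and its pair density is
\begin{equation}\label{pair}
\pi_\gamma(x,y)=\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2
=\frac12\sum_{i,j}\nu_i\nu_j\,|u_i(x)u_j(y)-u_j(x)u_i(y)|^2\ge0\;.
\end{equation}
The kinetic energy and the repulsion (direct minus exchange term) are
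\[
K(\gamma)=\tr(-\Delta\,\gamma)=\sum_j\nu_j\|\nabla u_j\|_2^2\;,\qquad
W(\gamma)=\frac12\iint\frac{\pi_\gamma(x,y)}{|x-y|}\,dx\,dy\;,
\]
and we set
\[
\cE^{\rm HF}(\gamma)=K(\gamma)-Z\int\frac{\rho_\gamma}{|x|}\,dx+W(\gamma)\;,
\qquad \cE(\gamma)=\cE^{\rm HF}(\gamma)+T\tr\beta(\gamma)\;.
\]

We shall use the following textbook facts~\cite{RS}: Hardy's inequality
$\int|u|^2/|x|^2\le4\int|\nabla u|^2$ on $H^1(\R^3)$; the compactness of
$L^{-1}|x|^{-1}L^{-1}$; the fact that $\gS_1$ is the dual of the separable
space of compact operators; and the fact that $-\Delta-Z/|x|$ is self-adjoint
on $H^2(\R^3)$, with essential spectrum $[0,\infty)$.

By the Cauchy-Schwarz and Hardy inequalities,
\begin{equation}\label{Phi}
\Phi_\gamma(x):=\int\frac{\rho_\gamma(y)}{|x-y|}\,dy
\le2\sqrt{K(\gamma)\tr\gamma}\qquad\text{for all }x\in\R^3\;.
\end{equation}
In particular $\cE$ is finite on $\cK$. The mean-field operator is
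\[
H_\gamma=-\Delta-\frac Z{|x|}+V_\gamma\;,\qquad
(V_\gamma u)(x)=\Phi_\gamma(x)\,u(x)-\int\frac{\gamma(x,y)}{|x-y|}\,u(y)\,dy\;.
\]
From \eqref{pair} we get
$2\,|\gamma(x,y)u(x)u(y)|\le\rho_\gamma(y)|u(x)|^2+\rho_\gamma(x)|u(y)|^2$.
Hence $V_\gamma$ is a bounded operator and
\begin{equation}\label{V}
0\le V_\gamma\le2\,\Phi_\gamma\;.
\end{equation}
The expression $\tr(V_\gamma\delta)$ is bilinear and symmetric in
$(\gamma,\delta)$, and $W(\gamma)=\frac12\tr(V_\gamma\gamma)$.

\subsection{The entropy and the linear case}

\begin{lemma}[Peierls' inequality]\label{lem:Peierls}
Let $\gamma\in\cK$, let $(e_k)$ be a finite or infinite orthonormal family, and
put $d_k=\pscal{e_k,\gamma e_k}$. Then $\sum_k\beta(d_k)\le\tr\beta(\gamma)$,
with equality if and only if $\gamma=\sum_kd_k\proj{e_k}$.
\end{lemma}

\begin{proof}
Jensen's inequality for the spectral measure of $\gamma$ at $e_k$ gives
$\beta(d_k)\le\pscal{e_k,\beta(\gamma)e_k}$. By strict convexity, equality
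means that $\gamma e_k=d_ke_k$. Next,
$\sum_k\pscal{e_k,\beta(\gamma)e_k}\le\tr\beta(\gamma)<\infty$. Here equality
means that the orthogonal complement of the family lies in
$\ker\beta(\gamma)=\ker\gamma$.
\end{proof}

Thus $\tr\beta(\gamma)$ is the supremum of
$\sum_k\beta(\pscal{e_k,\gamma e_k})$ over all finite orthonormal families. It
is therefore \emph{convex} on $\cK$, and \emph{lower semi-continuous} for the
weak operator topology. The case of equality solves the linear problem.

\begin{lemma}[Linear problem]\label{lem:linear}
Let $H=-\Delta-Z/|x|+V$, where $V\ge0$ is a bounded operator, and let
$\cF(\delta)=\tr(H\delta)+T\tr\beta(\delta)$. If $\gamma\in\cK_q$ minimizes
$\cF$ on $\cK_{\le q}$, then $\gamma=g\big((H-\mu)/T\big)$ for some $\mu\le0$.
If $\gamma$ minimizes $\cF$ on $\cK$, this holds with $\mu=0$.
\end{lemma}

\begin{proof}
The function $J(s)=\inf_{\cK_{\le s}}\cF$ is convex and nonincreasing on
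$[0,\infty)$, with $J(0)=0$. Moreover $J(s)\ge-Z^2s$, since $H\ge-Z^2$ by
Hardy's inequality. So the right derivative $\mu$ of $J$ at $q$ belongs to
$[-Z^2,0]$, and it vanishes if $\gamma$ minimizes $\cF$ on $\cK$. For all
$\delta\in\cK$ we have
$\cF(\delta)\ge J(\tr\delta)\ge\cF(\gamma)+\mu\,(\tr\delta-q)$. In other words,
$\gamma$ minimizes $\cF_\mu(\delta)=\cF(\delta)-\mu\tr\delta$ on $\cK$.

By the min-max principle, the negative spectrum of $H$ is discrete. The
spectral subspace $\{H<\mu\}$ thus has an orthonormal basis $(u_k)$, possibly
empty, with $Hu_k=\lambda_ku_k$. Put $d_k=\pscal{u_k,\gamma u_k}$ and
$\nu_k=g\big((\lambda_k-\mu)/T\big)$. Then
\[
\cF_\mu(\gamma)\ge\sum_k\big[(\lambda_k-\mu)\,d_k+T\beta(d_k)\big]
\ge\sum_k\big[(\lambda_k-\mu)\,\nu_k+T\beta(\nu_k)\big]\ge\cF_\mu(\gamma)\;.
\]
The first inequality combines $H-\mu\ge\sum_k(\lambda_k-\mu)\proj{u_k}$ with
Lemma~\ref{lem:Peierls}. The second holds term by term, by the definition of
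$g$. The third holds because the series has nonpositive terms and its partial
sums are the values of $\cF_\mu$ at the states $\sum_{k\le N}\nu_k\proj{u_k}$.
So there is equality throughout. This forces $d_k=\nu_k$ and, by
Lemma~\ref{lem:Peierls},
$\gamma=\sum_k\nu_k\proj{u_k}=g\big((H-\mu)/T\big)$.
\end{proof}

\subsection{Minimization of the free energy}

Let $I(q)=\inf_{\cK_q}\cE$ and $I=\inf_\cK\cE$. Here is the theorem
of~\cite{DFL}, under Assumption {\bf(A)} only.

\begin{theorem}\label{thm}
Let $Z\ge0$, $T>0$, $q\ge0$, and let $\beta$ satisfy {\bf(A)}.
\begin{enumerate}
\item The two properties below are equivalent:
\begin{itemize}
\item[$(i)$] every minimizing sequence for $I(q)$ is precompact in $\cK$ for
the norm of $\gH$;
\item[$(ii)$] $I(q)<I(q')$ whenever $0\le q'<q$.
\end{itemize}
\item If $\gamma$ is a minimizer for $I(q)$, there is $\mu\le0$ such that
$\gamma=g\big((H_\gamma-\mu)/T\big)$.
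\item If $I(q)$ is attained, then $q<2Z+1$.
\item The infimum $I$ is attained, and each of its minimizers solves
$\bar\gamma=g(H_{\bar\gamma}/T)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Assumptions]
In~\cite{DFL} one also assumes that $\beta$ is $C^1$ on $[0,1)$, and that the
free energy without repulsion is bounded below on $\cK$ (their summability
condition (A4)). For $\beta(\nu)=\nu^m$ and $Z>0$ the latter requires $m<3$,
whereas Theorem~\ref{thm} covers all $m>1$. Continuity of $\beta$ at $1$ is
tacit in~\cite{DFL}; the concluding remarks show that assuming it loses
nothing.
\end{remark}

\begin{remark}[The norm]
On $\cK$ we have $\|\gamma\|_\gH=\tr\gamma+K(\gamma)$, as in~\cite{DFL}. For
operators of indefinite sign, the expression printed there is
$\tr(L|\gamma|L)$, which violates the triangle inequality. Indeed, if $u,v$ are
orthonormal and $P,P'$ project on $u$ and $u\cos\epsilon+v\sin\epsilon$, then
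$|P-P'|=|\sin\epsilon|\,(\proj u+\proj v)$; now fix $u$ and take
$\|\nabla v\|_2=1/\epsilon\to\infty$. We use $\|L\gamma L\|_1$, which matches
the weak-$*$ topology and the convergence argument of~\cite{DFL}. Our proof of
Part~1 works for any norm between $\|\cdot\|_1$ and $\|\cdot\|_\gH$.
\end{remark}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Weak convergence of states refers to the weak operator topology.

\paragraph{Step 1. The direct method.}

\begin{lemma}\label{lem:compact}
The free energy is bounded below on $\cK_{\le q}$. If $\gamma_n\in\cK_{\le q}$
and $\cE(\gamma_n)\to E\in\R$, then a subsequence converges weakly to some
$\gamma\in\cK_{\le q}$ with $\cE(\gamma)\le E$. If $\cE(\gamma)=E$ and
$\tr\gamma=q$, this subsequence converges in $\gH$.
\end{lemma}

\begin{proof}
By \eqref{Phi} at $x=0$, we have $\cE\ge K-2Z\sqrt{qK}$ on $\cK_{\le q}$. This
gives the lower bound, and shows that the operators $B_n=L\gamma_nL\ge0$ are
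bounded in $\gS_1$. Extract a weak-$*$ limit $B$. Then $\gamma_n$ converges
weakly to $\gamma=L^{-1}BL^{-1}\in\cK$. The attraction term converges, since
$\int\rho_{\gamma_n}/|x|=\tr(L^{-1}|x|^{-1}L^{-1}B_n)$ is the pairing of $B_n$
with a compact operator.

All other terms are weakly lower semi-continuous, and so is the trace. We know
this for $\tr\beta(\gamma)$. For the rest, take orthonormal bases $(e_k)$ of
$L^2(\R^3)$ and $(f_k)$ of $L^2(\R^6)$ made of $C_c^\infty$ functions, and
consider the symmetric operators
\[
D=\sqrt{-\Delta}\ \text{ on }H^1(\R^3)\;,\qquad
(Mf)(x,y)=\frac{f(x,y)-f(y,x)}{2\,|x-y|^{1/2}}\ \text{ on }H^1(\R^6)\;.
\]
By \eqref{pair}, $W(\gamma)=\sum_{i,j}\nu_i\nu_j\|M(u_i\otimes u_j)\|_2^2$.
Parseval's identity thus gives, for any state,
\[
\tr\gamma=\sum_k\pscal{e_k,\gamma e_k}\,,\quad
K(\gamma)=\sum_k\pscal{De_k,\gamma De_k}\,,\quad
W(\gamma)=\sum_k\pscal{Mf_k,(\gamma\otimes\gamma)Mf_k}\,.
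\]
Each summand is nonnegative and converges along $\gamma_n$, because
$\gamma_n\otimes\gamma_n$ is bounded and converges weakly on product vectors.
Fatou's lemma yields $\tr\gamma\le q$ and $\cE(\gamma)\le E$.

If $\cE(\gamma)=E$, each of the lower semi-continuous terms of $\cE$ must
converge, so $K(\gamma_n)\to K(\gamma)$. If also $\tr\gamma=q$, then
$\tr B_n\to\tr B$. Let $P$ be a projection of finite rank and $P^\perp=1-P$.
For $0\le A\in\gS_1$, the Cauchy-Schwarz inequality gives
\[
\|A-PAP\|_1=\|P^\perp A+PAP^\perp\|_1\le2\sqrt{\tr A\,\tr(P^\perp A)}\;.
\]
Apply this to $B_n$ and $B$. Since $PB_nP\to PBP$ and
$\tr(P^\perp B_n)\to\tr(P^\perp B)$, we get
$\limsup\|B_n-B\|_1\le4\sqrt{\tr B\,\tr(P^\perp B)}$, which is arbitrarily
small for a suitable $P$.
\end{proof}

\paragraph{Step 2. Adding charge at no cost.}

\begin{lemma}\label{lem:dilute}
Every $\gamma\in\cK_{\le q}$ is the limit in operator norm of states
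$\gamma_n\in\cK_q$ such that $\limsup\cE(\gamma_n)\le\cE(\gamma)$.
\end{lemma}

\begin{proof}
For each integer $n>q$, let $P_n\in\cK$ be a projection of rank $n^2$ with
$K(P_n)\le1$. It is obtained by dilating any $n^2$ orthonormal functions of
$H^1(\R^3)$. Set
\[
a_n=q-\Big(1-\frac1n\Big)\tr\gamma\in[0,q]\;,\qquad
\delta_n=\frac{a_n}{n^2}\,P_n\;,\qquad
\gamma_n=\Big(1-\frac1n\Big)\gamma+\delta_n\;.
\]
Then $\tr\gamma_n=q$ and $\|\gamma_n-\gamma\|\to0$. Since $\gamma_n$ is a
convex combination of the states $\gamma$ and $(a_n/n)P_n$, with weight $1/n$
on the latter, it is a state and
\[
\tr\beta(\gamma_n)\le\tr\beta(\gamma)+n\,\beta(q/n)=\tr\beta(\gamma)+o(1)\;,
\]
because $\beta'(0)=0$. Moreover $\tr\delta_n\le q$ and $K(\delta_n)\le q/n^2$,
so that $\|V_{\delta_n}\|\le4q/n$ by \eqref{Phi} and \eqref{V}. We expand the
quadratic term $W$ and drop the nonpositive terms $-W(\delta_n)$ and
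$-Z\int\rho_{\delta_n}/|x|$. This leaves
\[
\cE^{\rm HF}(\gamma_n)\le\cE^{\rm HF}\big((1-\tfrac1n)\gamma\big)
+K(\delta_n)+\tr(V_{\delta_n}\gamma_n)=\cE^{\rm HF}(\gamma)+o(1)\;.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:compact}, the set $\cM_q$ of minimizers of $\cE$ on
$\cK_{\le q}$ is not empty. By Lemma~\ref{lem:dilute},
\begin{equation}\label{relax}
I(q)=\min_{\cK_{\le q}}\cE\;.
\end{equation}

\paragraph{Step 3. The compactness criterion.}
There are two cases.

Suppose that some $\gamma\in\cM_q$ has trace $q'<q$. Then
$I(q')\le\cE(\gamma)=I(q)$, so $(ii)$ fails. Lemma~\ref{lem:dilute} provides a
minimizing sequence for $I(q)$ which tends to $\gamma$ in operator norm. No
subsequence converges in trace norm, since $\tr\gamma\ne q$. So $(i)$ fails
too.

Suppose instead that every element of $\cM_q$ has trace $q$. If $q'<q$, an
element of $\cM_{q'}$ belongs to $\cK_{\le q}$ but not to $\cM_q$. Hence
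$I(q')>I(q)$ by \eqref{relax}, and $(ii)$ holds. By Lemma~\ref{lem:compact} and
\eqref{relax}, any minimizing sequence for $I(q)$ has a subsequence converging
weakly to an element of $\cM_q$. This limit has trace $q$ and free energy
$I(q)$, so the convergence takes place in $\gH$. Thus $(i)$ holds too, and
Part~1 is proved.

\paragraph{Step 4. The equation for minimizers.}
Let $\gamma$ minimize $\cE$ on a convex set $\mathcal C\subset\cK$, and let
$\cF$ be the functional of Lemma~\ref{lem:linear} with $H=H_\gamma$. Since
$\cE^{\rm HF}$ is quadratic and $\tr\beta(\cdot)$ is convex, for
$\delta\in\mathcal C$ and $0<t\le1$ we have
\[
0\le\cE\big((1-t)\gamma+t\delta\big)-\cE(\gamma)
\le t\,\big(\cF(\delta)-\cF(\gamma)\big)+O(t^2)\;.
\]
Hence $\gamma$ minimizes $\cF$ on $\mathcal C$. For a minimizer of $I(q)$,
\eqref{relax} allows us to take $\mathcal C=\cK_{\le q}$, and
Lemma~\ref{lem:linear} gives Part~2. With $\mathcal C=\cK$, the same lemma
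gives the equation in Part~4.

\paragraph{Step 5. The bound $q<2Z+1$.}
Let $\gamma$ be a minimizer for $I(q)$, with $q>0$. By Step~4,
$\gamma=\sum_k\nu_k\proj{u_k}$ with $H_\gamma u_k=\lambda_ku_k$ and
$\lambda_k<0$. Let $w(x)=\min\{|x|,R\}$ and $f=\sqrt w$. Then
$|\nabla f|\le f/(2|x|)$. For $u\in H^1(\R^3)$, Hardy's inequality for $u$
shows that $fu\in H^1(\R^3)$, and Hardy's inequality for $fu$ gives
\[
\operatorname{Re}\int\nabla(w\,\overline u)\cdot\nabla u
=\int|\nabla(fu)|^2-\int|\nabla f|^2\,|u|^2\ge0\;.
\]
Multiply the equation for $u_k$ by $\nu_k\,w\,\overline{u_k}$, integrate, take
the real part and sum over $k$. The kinetic terms are nonnegative, the
attraction contributes at least $-Zq$, and $V_\gamma$ contributes
$\iint w(x)\,\pi_\gamma(x,y)/|x-y|$. Since $\pi_\gamma$ is symmetric,
\[
\sum_k\nu_k\,|\lambda_k|\int w\,|u_k|^2
+\frac12\iint\frac{w(x)+w(y)}{|x-y|}\,\pi_\gamma(x,y)\,dx\,dy\le Zq\;.
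\]
Let $R\to\infty$, by monotone convergence. The first term has a positive limit.
As $|x|+|y|\ge|x-y|$, the limit of the second one is at least
$\frac12\iint\pi_\gamma=\frac12(q^2-\tr\gamma^2)\ge\frac12(q^2-q)$. Therefore
$q^2-q<2Zq$, which proves Part~3.

\paragraph{Step 6. A global minimizer.}
Let $q\ge Q:=2Z+1$. Any $\gamma\in\cM_q$ is a minimizer for $I(\tr\gamma)$, so
$\tr\gamma<Q$ by Step~5. By \eqref{relax}, $I(q)=\cE(\gamma)\ge I(Q)$. Since
the sets $\cK_{\le q}$ with $q\ge Q$ cover $\cK$, every element of $\cM_Q$
minimizes $\cE$ on $\cK$. Together with Step~4, this proves Part~4 and
completes the proof of Theorem~\ref{thm}.\hfill$\square$

\subsection*{Concluding remarks}

Read literally, the assumptions of~\cite{DFL} let $\beta$ jump upward at
$\nu=1$. The minimum defining $g$ then exists for all $\lambda$ only if
$\beta'(1^-)=\infty$, in which case $g<1$. This case follows from the one
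treated above. Replacing $\beta(1)$ by $\beta(1^-)$ does not change $g$, does
not increase $\cE$, and leaves $\cE$ unchanged on states with $\|\gamma\|<1$.
Among these are all minimizers of the modified problems, by Step~4, and all the
states $\gamma_n$ of Lemma~\ref{lem:dilute}. So the two functionals have the
same infima and the same minimizers, a minimizing sequence for the original one
is minimizing for the modified one, and the noncompact sequence of Step~3 is
minimizing for both.

Localization can be avoided because the interaction is repulsive: charge that
escapes to infinity cannot carry negative energy with it. For the attractive
model of~\cite{ADS}, Lemma~\ref{lem:compact} fails and our argument does not
apply. Finally, we have not revisited the other results of~\cite{DFL}, namely
the explicit range of charges for which $(ii)$ holds and the orbital stability
of minimizers, which are derived there with the help of Theorem~\ref{thm}.

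\end{document}
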